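\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Agen}{A_{\textup{gen}}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Usual and generalized mld's]{On the equivalence of the ACC conjectures for usual and generalized minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ACC conjecture for minimal log discrepancies of generalized pairs is equivalent to the one for usual pairs. After adding an integer, a generalized minimal log discrepancy becomes the minimal log discrepancy of a usual pair with controlled dimension and coefficients. For values less than one, the dimension does not increase. As unconditional applications, we obtain the ACC for generalized canonical threefolds with DCC coefficients and a gap theorem for generalized threefolds.
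\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A generalized pair $(X,B+M)$, in the sense of Birkar and Zhang \cite{BZ16}, carries a boundary $B$ and a nef divisor $M'$ on a higher birational model of $X$, with push-forward $M$. Such pairs are produced by the canonical bundle formula and by adjunction. One therefore wants to know the main conjectures on singularities for them as well. This article concerns Shokurov's conjecture on the ascending chain condition (ACC) for minimal log discrepancies.

\begin{conj}[ACC conjecture]\label{conj:usual}
Let $d\in\Z_{>0}$ and let $J\subset[0,1]$ be a DCC set. Then
\[
A(d,J):=\{\mld_x(X,\Delta)\mid \dim X=d,\ \Delta\in J,\ x\in X\text{ a closed point}\}
\]
satisfies the ACC, where $(X,\Delta)$ runs over usual log pairs.
\end{conj}

\noindent
This is known for surfaces \cite{Ale93,Sho94}, for toric pairs \cite{Amb06}, and for finite coefficient sets when the Cartier indices are bounded \cite{Nak16}. In dimension three, Han, Liu and Luo \cite{HLL22} treat an interval $[1-\delta,+\infty)$, and Kawakita \cite{Kaw24} treats a fixed variety. Together with Ambro's lower semi-continuity (LSC) conjecture \cite{Amb99}, Conjecture \ref{conj:usual} implies the termination of flips \cite{Sho04}. A proof of the LSC conjecture appears in a recent preprint of Landi \cite{Lan26}.

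Chen, Gongyo and Nakamura studied the following extension.

\begin{conj}[{\cite[Conjecture 1.3]{CGN24}}]\label{conj:gen}
Let $d\in\Z_{>0}$ and let $I\subset[0,+\infty)$ be a DCC set. Then
\[
\Agen(d,I):=\{\mld_x(X,B+M)\mid \dim X=d,\ B,M\in I,\ x\in X\text{ a closed point}\}
\]
satisfies the ACC, where $(X,B+M)$ runs over generalized pairs.
\end{conj}

\noindent
They proved it for $d=2$. For finite $I$, they also proved it when the Cartier indices are bounded and for generalized canonical threefolds \cite[Theorems 1.5--1.7]{CGN24}. Chen and Lin \cite{CL26} obtained the ACC for generalized sub-pairs when the variety, the boundary and the nef part all have bounded degree.

For the LSC conjecture, the generalized case follows from the usual one \cite[Theorem 1.8]{CGN24}. That reduction approximates the nef part by boundaries. It keeps neither the value of the minimal log discrepancy nor any control on the coefficients, so it does not apply to the ACC. Our main result is the corresponding reduction for the ACC conjecture.

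\begin{thm}[$={}$Theorem \ref{thm:main}]\label{intro:main}
Conjectures \ref{conj:usual} and \ref{conj:gen} are equivalent. More precisely, let $d\in\Z_{>0}$, $c\in\R_{>0}$, and let $I\subset[0,+\infty)$ be a DCC set. Then there exist $n\in\Z_{>0}$ and a DCC set $J\subset[0,1]$, finite if $I$ is finite, such that
\[
a+d\in A(n,J)\qquad\text{for every }a\in\Agen(d,I)\cap[0,c].
\]
\end{thm}

\noindent
The bound on minimal log discrepancies in \cite[Corollary 1.4]{Lan26} would allow us to drop the restriction $a\le c$, but we do not use it. By Theorem \ref{intro:main}, the conjectures for usual pairs already imply the termination of generalized flips (Corollary \ref{cor:termination}).

In several situations we can control the dimension more closely.

\begin{thm}[$={}$Corollaries \ref{cor:small} and \ref{cor:plus2}, Theorem \ref{thm:index}]\label{intro:dim}
Let $d,r\in\Z_{>0}$ and let $I\subset[0,+\infty)$ be a DCC set.
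\begin{enumerate}
\item Conjecture \ref{conj:usual} in dimension $d$ implies the ACC for $\Agen(d,I)\cap[0,1]$.
\item Conjecture \ref{conj:usual} in dimension $d+2$ implies the ACC for $d$-dimensional generalized pairs such that $B\in I$ and $rM'$ is Cartier.
\item Conjecture \ref{conj:usual} in dimension $d$ implies the ACC for generalized pairs with $B,M\in I$ on $d$-dimensional klt germs whose class groups are killed by $r$.
\end{enumerate}
\end{thm}

Combining these reductions with \cite{HLL22}, we get unconditional results in dimension three. The first one extends the ACC in \cite[Theorem 1.7]{CGN24} from finite sets to DCC sets.

\begin{thm}[$={}$Theorem \ref{thm:three}]\label{intro:three}
Let $I\subset[0,+\infty)$ be a DCC set, and consider three-dimensional generalized pairs $(X,B+M)$ with $B,M\in I$.
\begin{enumerate}
\item The minimal log discrepancies at closed points of the generalized canonical pairs among them satisfy the ACC.
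\item There exists $\epsilon>0$, depending only on $I$, such that $(X,B+M)$ is generalized canonical whenever $a_E(X,B+M)>1-\epsilon$ for all exceptional divisors $E$.
\end{enumerate}
\end{thm}

The proofs have two ingredients. The first is a uniform approximation theorem (Theorem \ref{thm:approx}). On a $\Q$-factorial klt germ, a nef Cartier divisor on a higher model can be replaced by a linear system with bounded denominator, and the error along each divisor $E$ is a small multiple of $a_E(X,B+M)$. The denominator depends only on the dimension and the accuracy. This is an analogue of Demailly's approximation \cite{Dem92} that is uniform in the singularity. Its proof uses the Kawamata--Shokurov method for sub-pairs, together with the Hilbert polynomial argument from Koll\'ar's effective base point freeness \cite{Kol93}.

The second ingredient removes the error (Theorem \ref{thm:round}). The order of a Cartier divisor along $E$ is an integer, so it can be recovered from an approximation by rounding. We let the minimal log discrepancy do this rounding: we add one variable for each summand of $M'$, and the order of this variable is forced to be an integer.

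We do not prove Conjecture \ref{conj:usual} itself. For values greater than one and unbounded Cartier indices, we also do not know whether the two conjectures are equivalent in each fixed dimension $d\ge3$.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:approx} contains the approximation theorem, and Section \ref{sec:small} applies it to values less than one. Theorem \ref{intro:main} is proved in Section \ref{sec:main}. Section \ref{sec:index} deals with bounded indices and with threefolds.

\section{Preliminary}\label{sec:pre}

\subsection{Notation and convention}
The ground field is $\mathbb{C}$, and our terminology is that of \cite{KM98}. A \emph{model} of a normal variety $X$ is a projective birational morphism $f:W\to X$ with $W$ smooth. A \emph{divisor over $X$} is a prime divisor $E$ on a model. We write $c_X(E)$ for its center and $a_E$ for its log discrepancy. For an $\R$-Cartier divisor $D$ on $X$ or on a model, $\ord_ED$ is the coefficient of $E$ in the pull-back of $D$.

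A \emph{sub-pair} may have negative coefficients. When we pass to a higher model, divisors are replaced by their pull-backs and sub-pairs by their crepant pull-backs. If $\Sigma$ is a reduced simple normal crossing (snc) divisor on a smooth variety $W$, then every $\R$-divisor $\Delta$ satisfies
\begin{equation}\label{eq:snc}
a_E(W,\Delta)=a_E(W,\Sigma)+\ord_E(\Sigma-\Delta)\ \ge\ \ord_E(\Sigma-\Delta).
\end{equation}

We use the Kawamata--Viehweg vanishing theorem and the following two results.

\begin{thm}[{Shokurov's non-vanishing, \cite[Theorem 3.4]{KM98}}]\label{thm:nv}
Let $T$ be a smooth projective variety, $N$ a nef Cartier divisor, and $\Theta$ a $\Q$-divisor such that $(T,\Theta)$ is sub-klt. If $aN-(K_T+\Theta)$ is nef and big for some $a>0$, then $H^0(T,jN-\lfloor\Theta\rfloor)\ne0$ for $j\gg0$.
\end{thm}

\begin{thm}[{\cite[Theorem 18.22]{Kol92}}]\label{thm:sum}
Let $(X,\Delta)$ be a $\Q$-factorial lc pair. The coefficients of the components of $\Delta$ through a given point add up to at most $\dim X$.
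\end{thm}

\subsection{Generalized pairs}
Our questions are local on $X$, so only nefness over $X$ matters.

\begin{defi}
A \emph{generalized pair} $(X,B+M)$ consists of a normal quasi-projective variety $X$, an effective $\R$-divisor $B$, and a $\varphi$-nef $\R$-divisor $M'$ on a model $\varphi:X'\to X$. Here $M=\varphi_*M'$, and $K_X+B+M$ is required to be $\R$-Cartier. Writing
\[
K_{X'}+B'+M'=\varphi^*(K_X+B+M),
\]
we put $a_E(X,B+M):=a_E(X',B')$.

The pair is \emph{generalized lc} if $a_E(X,B+M)\ge0$ for all $E$. It is \emph{generalized canonical} if $a_E(X,B+M)\ge1$ for all exceptional $E$. If it is generalized lc near a point $\eta$ of positive codimension, then $\mld_\eta(X,B+M)$ is the minimum of $a_E(X,B+M)$ over the divisors with $c_X(E)=\overline{\{\eta\}}$. Otherwise it is $-\infty$.

We write $B\in I$ if the nonzero coefficients of $B$ lie in $I$. We write $M\in I$ if $M'=\sum_jm_jM'_j$ with $m_j\in I$ and $\varphi$-nef Cartier divisors $M'_j$. In that case we put $M_j:=\varphi_*M'_j$.
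\end{defi}

Suppose that $X$ is $\Q$-factorial. For a $\varphi$-nef Cartier divisor $N'$ on $X'$ with push-forward $N$, set
\[
\nu_E(N'):=\ord_E(\varphi^*N-N').
\]
Then
\begin{equation}\label{eq:nu}
a_E(X,B+M)=a_E(X,B)-\sum_jm_j\nu_E(M'_j),\qquad \nu_E(N')-\ord_EN\in\Z.
\end{equation}
We say that $N'$ \emph{descends at} $\eta$ if $\varphi^*N=N'$ over a neighborhood of $\eta$. By the negativity lemma \cite[Lemma 3.39]{KM98}, $\varphi^*N-N'$ is effective and its support is a union of fibers. So if $N'$ does not descend at $\eta$, then $\nu_E(N')>0$ for all $E$ with center $\overline{\{\eta\}}$.

\begin{defi}
A generalized lc pair $(X,B+M)$ is \emph{prepared at} $\eta$ if
\begin{itemize}
\item $X$ is affine, $\Q$-factorial and klt, and
\item $M'=\sum_{j=1}^pm_jM'_j$ with $p\ge0$, $m_j>0$, and $\varphi$-nef Cartier divisors $M'_j$, none of which descends at $\eta$.
\end{itemize}
\end{defi}

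\begin{lem}\label{lem:prepare}
Suppose that $1\in I$, and let $a\in\Agen(d,I)$ be non-negative. Then there is a $d$-dimensional generalized pair with $B,M\in I$, prepared at a point $\eta$, such that $\mld_\eta(X,B+M)=a$. This pair is also prepared at a general closed point $x\in\overline{\{\eta\}}$, and
\begin{equation}\label{eq:ambro}
\mld_x(X,B+M)=\mld_\eta(X,B+M)+\dim\eta .
\end{equation}
\end{lem}

\begin{proof}
Take a generalized pair realizing $a$, and shrink it until it is generalized lc. Pass to a $\Q$-factorial generalized dlt model \cite[Proposition 3.10]{HL22}. This is a crepant modification whose underlying variety is $\Q$-factorial klt and whose exceptional divisors have coefficient one. Let $\eta$ be the generic point of the center of a divisor computing $a$. Shrink around $\eta$ and discard the $M'_j$ that descend at $\eta$. The equality \eqref{eq:ambro} holds for every generalized pair by \cite[Lemma 3.1]{CGN24}.
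\end{proof}

\subsection{Linear systems}
A \emph{linear system} $\Lambda$ is a non-empty finite-dimensional linear system of effective $\Q$-Cartier Weil divisors. We put $\ord_E\Lambda:=\min_{D\in\Lambda}\ord_ED$. The minimum may be taken over any set of members spanning $\Lambda$.

\begin{lem}\label{lem:bertini}
\begin{enumerate}
\item If $(X,B+M)$ is generalized lc and $D\in\Lambda$ is general, then
$0\le\ord_ED-\ord_E\Lambda\le a_E(X,B+M)$ for all $E$.
\item Let $(X,B)$ be a pair, let $\Lambda_1,\dots,\Lambda_p$ be linear systems, and let $c_j\in[0,1]$. Suppose that
\[
\tilde a_E:=a_E(X,B)-\sum_jc_j\ord_E\Lambda_j\ge0
\]
for all $E$. Fix a point $\eta$ of positive codimension. Then for general $D_j\in\Lambda_j$, the pair $(X,B+\sum c_jD_j)$ is lc and
\[
\mld_\eta\Bigl(X,B+\sum_jc_jD_j\Bigr)=\min\bigl\{\tilde a_E\bigm| c_X(E)=\overline{\{\eta\}}\bigr\}.
\]
If no $\Lambda_j$ has a fixed component, then $\sum D_j$ is reduced and has no component in common with $B$.
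\end{enumerate}
\end{lem}

\begin{proof}
Take a log resolution $f:W\to X$ of all the data, including $\overline{\{\eta\}}$, such that $f^*D_j=F_j+P_j$, where $F_j$ is fixed and $P_j$ moves in a free system. Let $\Sigma=\sum E_i$ be an snc divisor containing the exceptional locus, the strict transform of $B$, the $F_j$, and the divisor $f^{-1}(\overline{\{\eta\}})$. By Bertini's theorem, $\Sigma+\sum P_j$ is reduced and snc. This proves the last assertion of (2).

In (1), write $P$ for the moving part of $f^*D$. Then \eqref{eq:snc} gives
\[
\ord_ED-\ord_E\Lambda=\ord_EP\le a_E(W,\Sigma)\le a_E(X,B+M).
\]
In (2), it gives
\[
\sum_i\tilde a_{E_i}\ord_EE_i\le a_E\Bigl(X,B+\sum_jc_jD_j\Bigr)\le\tilde a_E .
\]
If $E$ has center $\overline{\{\eta\}}$, then $\ord_EE_i\ge1$ for some $E_i$ with the same center. The assertion follows.
\end{proof}

\section{Uniform approximation of nef parts}\label{sec:approx}

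\subsection{A non-vanishing lemma}
In this subsection, $X$ is an affine $\Q$-factorial klt variety of dimension $d$, $f:W\to X$ is a model, and $N'$ is an $f$-nef Cartier divisor on $W$. The divisors $D\sim jN'$ below need not be effective. They satisfy
\begin{equation}\label{eq:push}
\ord_E(f_*D)=\ord_ED+j\,\nu_E(N').
\end{equation}

\begin{lem}\label{lem:lift}
Let $\Delta$ and $F$ be $\R$-divisors on $W$, let $\ell\in\R$, and let $k>\ell$ be an integer. Assume that
\begin{itemize}
\item $f_*\Delta\ge0$ and $f_*F\ge0$,
\item $(W,\Delta)$ is sub-lc, but $(W,\Delta+F)$ is not, and
\item $\ell N'-(K_W+\Delta)$ and $\ell N'-(K_W+\Delta+F)$ are $f$-nef.
\end{itemize}
Then there exist $c\in[0,1]$, an integer $j\in[k,k+d-1]$, a Cartier divisor $D\sim jN'$, and a divisor $S$ over $X$ such that
\begin{enumerate}
\item $f_*D\ge0$,
\item $\ord_ED\ge c\ord_EF-a_E(W,\Delta)$ for all $E$, and
\item $\ord_SF>0$ and $\ord_SD=0$.
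\end{enumerate}
\end{lem}

\begin{proof}
Passing to a higher model, we may assume that an snc divisor $\Sigma=\sum E_i$ contains the exceptional locus and the supports of $\Delta$ and $F$.

\smallskip\noindent
\underline{\textbf{STEP 1:}}\ \ We single out one lc place.

Since $X$ is $\Q$-factorial, some effective exceptional divisor is anti-ample over $X$. Since $X$ is also klt, a small perturbation of $f^*K_X-K_W$ gives an $\R$-divisor $\Delta_1$, supported on $\Sigma$, such that $(W,\Delta_1)$ is sub-klt, $f_*\Delta_1\ge0$, and $-(K_W+\Delta_1)$ is $f$-ample. Put
\[
\alpha_i:=a_{E_i}(W,\Delta)\ge0,\qquad \beta_i:=a_{E_i}(W,\Delta_1)>0,\qquad \gamma_i:=\ord_{E_i}F.
\]
Increasing the coefficients of $\Delta_1$ slightly, we may assume that the ratios $\beta_i/\gamma_i$ with $\gamma_i>0$ are distinct.

Let $c:=\min_{\gamma_i>0}\alpha_i/\gamma_i$, so that $0\le c<1$. Among the $E_i$ attaining this minimum, let $S=E_{i_0}$ be the one with the least $\beta_i/\gamma_i$. For small $\epsilon>0$, put
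\[
t:=c+\frac{\epsilon}{1-\epsilon}\cdot\frac{\beta_{i_0}}{\gamma_{i_0}}<1,\qquad
S+\Theta:=(1-\epsilon)(\Delta+tF)+\epsilon\Delta_1 .
\]
The log discrepancy of $E_i$ for $(W,S+\Theta)$ is $(1-\epsilon)(\alpha_i-t\gamma_i)+\epsilon\beta_i$. Hence $S$ does not appear in $\Theta$, and all coefficients of $\Theta$ are less than one. Also $f_*\Theta\ge0$.

As $\epsilon\to0$, the divisor $S+\Theta$ tends to $\Delta+cF$. Note that $\lfloor x'\rfloor\ge x-1$ whenever $x'$ is close enough to a given real number $x$. So we can fix $\epsilon$ such that $k\ge(1-\epsilon)\ell$ and
\begin{equation}\label{eq:floor}
\lfloor\Theta\rfloor\ge\Delta+cF-\Sigma .
\end{equation}
For every integer $j\ge k$, the divisor
\begin{align*}
jN'-(K_W+S+\Theta)={}&\bigl(j-(1-\epsilon)\ell\bigr)N'-\epsilon(K_W+\Delta_1)\\
&+(1-\epsilon)\bigl(\ell N'-(K_W+\Delta+tF)\bigr)
\end{align*}
is $f$-ample. Increasing the irrational coefficients of $\Theta$ slightly, we may assume that $\Theta$ is a $\Q$-divisor. This affects neither $\lfloor\Theta\rfloor$ nor the ampleness.

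\smallskip\noindent
\underline{\textbf{STEP 2:}}\ \ We lift a section from $S$.

Put $G_j:=jN'-\lfloor\Theta\rfloor$. Let $T$ be a component of a general fiber of $S\to f(S)$. It is smooth and projective of dimension at most $d-1$. The sub-pair $(T,\Theta|_T)$ is log smooth and sub-klt, and $\lfloor\Theta|_T\rfloor=\lfloor\Theta\rfloor|_T$.

For $j\ge k$, the vanishing theorem gives $h^0(T,G_j|_T)=\chi(T,G_j|_T)$. The right-hand side is a polynomial in $j$ of degree at most $d-1$, and it is nonzero by Theorem \ref{thm:nv}. It therefore does not vanish at some integer $j\in[k,k+d-1]$. Since $T$ is general and $X$ is affine, we get $H^0(S,G_j|_S)\ne0$ for this $j$.

The vanishing theorem also gives $H^1(W,G_j-S)=0$. So there is an effective divisor $G\sim G_j$ not containing $S$. Put $D:=G+\lfloor\Theta\rfloor$. Then (1) and (3) hold by construction, and (2) follows from \eqref{eq:floor} and \eqref{eq:snc}.
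\end{proof}

\begin{cor}\label{cor:threshold}
Let $\tau>d$. If $\tau\nu_E(N')\le a_E(X)$ for all $E$, then $N'$ descends at every point of $X$.
\end{cor}

\begin{proof}
Suppose that $G:=f^*f_*N'-N'$ is nonzero. Since $-G$ is numerically equivalent to $N'$ over $X$, Lemma \ref{lem:lift} applies to
\[
\Delta=f^*K_X-K_W+\tau G,\qquad F=sG\ \ (s\gg0),\qquad \ell=-\tau,\qquad k=-d.
\]
It yields $D\sim jN'$ with $j<0$ and $f_*D\ge0$. But \eqref{eq:push} gives $\ord_S(f_*D)=j\ord_SG<0$, a contradiction.
\end{proof}

The next lemma is the basic step of the approximation. We allow poles of order up to twice the log discrepancy, because this condition is reproduced by Lemma \ref{lem:lift}.

\begin{lem}\label{lem:step}
Let $(W,\Delta)$ be sub-lc with $f_*\Delta\ge0$, and suppose that $\ell N'-(K_W+\Delta)$ is $f$-nef for some $\ell\ge0$. Let $k\ge2\ell+d$ be an integer. Then there is a non-empty finite set of Cartier divisors $D_i\sim j_iN'$, with $k\le j_i\le k+d-1$, each of which satisfies
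\begin{enumerate}
\item[(a)] $f_*D_i\ge0$,
\item[(b)] $\ord_ED_i\ge-2a_E(W,\Delta)$ for all $E$, and
\item[(c)] $\ord_ED_i\ge0$ if $a_E(W,\Delta)<1$.
\end{enumerate}
Moreover, after passing to a higher model, there is a Cartier divisor $F$ such that
\begin{itemize}
\item $\ord_EF=\min_i\ord_ED_i$ for all $E$,
\item $(W,\Delta+\frac12F)$ is sub-lc, and
\item $kN'-(K_W+\Delta+\frac12F)$ is $f$-nef.
\end{itemize}
\end{lem}

\begin{proof}
For $k\le j\le k+d-1$, let $V_j$ consist of $0$ and the rational functions $g$ such that $\ddiv(g)+jN'$ satisfies (a)--(c). It is an $\cO(X)$-module, and
\[
0\ne H^0(W,jN')\subset V_j\subset H^0(X,jf_*N').
\]
Hence it is finitely generated. Let the $D_i$ be the divisors given by generators of all these modules.

Passing to a higher model, we may assume that the fractional ideal $\sum_i\cO_W(-D_i)$ is invertible, and we write it as $\cO_W(-F)$. Then $\ord_EF=\min_i\ord_ED_i$. In particular $F$ satisfies (a)--(c), and
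\begin{equation}\label{eq:min}
\ord_EF\le\ord_E\bigl(\ddiv(g)+jN'\bigr)\qquad\text{for all }0\ne g\in V_j .
\end{equation}

The divisors $D_i-F$ are effective and have no common point. So for a curve $C$ contracted by $f$, some $i$ satisfies
\[
F\cdot C\le D_i\cdot C\le(k+d-1)N'\cdot C .
\]
Put $\ell':=\ell+\frac12(k+d-1)$, which is less than $k$. Then $\ell'N'-(K_W+\Delta)$ and $\ell'N'-(K_W+\Delta+\frac12F)$ are $f$-nef. This gives the nefness in the statement.

Suppose that $(W,\Delta+\frac12F)$ is not sub-lc. Apply Lemma \ref{lem:lift} to $\Delta$, $\frac12F$, $\ell'$ and $k$. The resulting divisor $D\sim jN'$ satisfies (a), and
\[
\ord_ED\ge\tfrac c2\ord_EF-a_E(W,\Delta)\ge-2a_E(W,\Delta).
\]
If $a_E(W,\Delta)<1$, then $\ord_EF\ge0$, so the integer $\ord_ED$ is greater than $-1$. Thus $D$ satisfies (a)--(c). But $\ord_SF>0=\ord_SD$, which contradicts \eqref{eq:min}.
\end{proof}

\subsection{The approximation theorem}

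\begin{thm}\label{thm:approx}
For $d,u\in\Z_{>0}$, there is a positive multiple $L=L(d,u)$ of $u$ with the following property. Let $(X,B+M)$ be a generalized lc pair, where $X$ is affine, $\Q$-factorial and klt of dimension $d$. Let $N'$ be a Cartier divisor on a model of $X$, nef over $X$, with push-forward $N$. Then there is a linear system $\Lambda\subset|LN|$ such that, for every divisor $E$ over $X$, the numbers
\[
e_E:=\tfrac1L\ord_E\Lambda-\nu_E(N'),\qquad a_E:=a_E(X,B+M)
\]
satisfy the following.
\begin{enumerate}
\item $|e_E|\le a_E/u$.
\item $e_E\le0$ if $a_E\le u$.
\item $e_E=0$ if $a_E<1$.
\end{enumerate}
Furthermore, a general member $D\in\Lambda$ satisfies
\begin{equation}\label{eq:general}
\bigl|\tfrac1L\ord_ED-\nu_E(N')\bigr|\le 2a_E/u\qquad\text{for all }E.
\end{equation}
\end{thm}

\begin{proof}
Put $r:=2u+1$, $k_s:=3^sdu$ for $0\le s\le r$, and $L:=(k_r+d)!$. Take a model $f:W\to X$ carrying $M'$ and $N'$, and write
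\[
K_W+\Delta_0+M'=f^*(K_X+B+M).
\]
Then $(W,\Delta_0)$ is sub-lc, $f_*\Delta_0\ge0$, and $k_0N'-(K_W+\Delta_0)$ is $f$-nef.

Since $k_s\ge2k_{s-1}+d$, we can apply Lemma \ref{lem:step} for $s=1,\dots,r$ in turn, with $(\Delta,\ell,k)=(\Delta_{s-1},k_{s-1},k_s)$. Let $D_{s,i}\sim j_{s,i}N'$ and $F_s$ be the resulting divisors, and set $\Delta_s:=\Delta_{s-1}+\frac12F_s$. Let $\Lambda\subset|LN|$ be spanned by all the divisors $(L/j_{s,i})f_*D_{s,i}$. By \eqref{eq:push},
\[
e_E=\min_{s,i}\frac{\ord_ED_{s,i}}{j_{s,i}} .
\]

We first bound $e_E$ from below. Condition (b) gives $a_E(W,\Delta_s)\le2a_E(W,\Delta_{s-1})$, and hence $\ord_ED_{s,i}\ge-2^sa_E$. Since $j_{s,i}\ge2^su$, we get $e_E\ge-a_E/u$. If $a_E<1$, then (c) shows inductively that $\ord_EF_s\ge0$ and $a_E(W,\Delta_s)<1$ for all $s$. So $e_E\ge0$ in this case.

We next bound $e_E$ from above. As $(W,\Delta_1)$ is sub-lc, we have $\ord_EF_1\le2a_E$. Therefore $e_E\le2a_E/k_1\le a_E/u$. As $(W,\Delta_r)$ is sub-lc, we also have
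\[
\sum_{s=1}^r\ord_EF_s\le2a_E .
\]
If $a_E\le u$, the right-hand side is less than $r$. Then one of the integers $\ord_EF_s$ is non-positive, and so $e_E\le0$.

This proves (1)--(3). The inequality \eqref{eq:general} follows from (1) and Lemma \ref{lem:bertini}(1).
\end{proof}

From now on we put $\mu=\mu(d):=d\cdot L(d,4d)$.

\begin{lem}\label{lem:bound}
If a $d$-dimensional generalized pair is prepared at a point $\eta$, then $\sum_jm_j\le\mu$.
\end{lem}

\begin{proof}
We have $m_j\nu_E(M'_j)\le a_E(X)$ for all $E$, so $m_j\le d$ by Corollary \ref{cor:threshold}. Put $L:=L(d,4d)$. By \eqref{eq:general}, there is an effective Weil divisor $D_1$ with
\[
\bigl|\tfrac1L\ord_ED_1-\nu_E(M'_1)\bigr|\le\tfrac1{2d}\,a_E(X,B+M)\qquad\text{for all }E.
\]
So the pair stays generalized lc if we remove $m_1M'_1$ from the nef part and add $\frac{m_1}LD_1$ to the boundary.

Moreover $\eta\in\operatorname{Supp}D_1$. Otherwise $2d\,\nu_E(M'_1)\le a_E(X)$ would hold over an affine neighborhood of $\eta$, and $M'_1$ would descend at $\eta$ by Corollary \ref{cor:threshold}.

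Repeating this with the new pair, we arrive at an lc pair $(X,B+\sum\frac{m_j}LD_j)$ in which every $D_j$ passes through $\eta$. Theorem \ref{thm:sum} gives $\sum m_j/L\le d$.
\end{proof}

\section{Generalized mld's less than one}\label{sec:small}

Below one, the approximation is already exact, and the variety does not change.

\begin{thm}\label{thm:small}
Put $L:=L(d,2\mu)$. Let $(X,B+M)$ be a $d$-dimensional generalized pair, prepared at $\eta$, with $\mld_\eta(X,B+M)<1$. Then there are effective Weil divisors $D_j\sim LM_j$ such that $\Delta:=B+\sum_j\frac{m_j}LD_j$ defines an lc pair with
\[
\mld_\eta(X,\Delta)=\mld_\eta(X,B+M).
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:approx} to each $M'_j$ with $u=2\mu$. Let $\Lambda_j$ and $e_{j,E}$ be the resulting linear systems and errors. With $a_E=a_E(X,B+M)$, we have
\[
\tilde a_E:=a_E(X,B)-\sum_j\frac{m_j}L\ord_E\Lambda_j=a_E-\sum_jm_je_{j,E}.
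\]
If $a_E<1$, then $\tilde a_E=a_E$. If $1\le a_E\le2$, then $\tilde a_E\ge a_E$. If $a_E>2$, then $\tilde a_E\ge a_E/2>1$ by Lemma \ref{lem:bound}. Thus $\min\{\tilde a_E,1\}=\min\{a_E,1\}$ for all $E$. Since $m_j/L\le1$, we conclude by Lemma \ref{lem:bertini}(2).
\end{proof}

Suppose that $B,M\in I$ for a DCC set $I$. Then $\Delta\in J$, where
\begin{equation}\label{eq:J}
J:=\bigl\{\tfrac1L(b_1+\dots+b_s)\bigm| s\ge0,\ b_i\in I\cup\{1\}\bigr\}\cap[0,1].
\end{equation}
This is a DCC set depending only on $d$ and $I$.

\begin{cor}\label{cor:small}
With $J$ as in \eqref{eq:J}, we have
\[
\Agen(d,I)\cap[0,1)\subset\bigcup_{k=0}^{d-1}\bigl(A(d,J)-k\bigr).
\]
Hence Conjecture \ref{conj:usual} in dimension $d$ implies the ACC for $\Agen(d,I)\cap[0,1]$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:prepare} and Theorem \ref{thm:small}, and then \eqref{eq:ambro} for the pair $(X,\Delta)$.
\end{proof}

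\section{Reduction of the ACC conjecture to usual pairs}\label{sec:main}

\subsection{Adding variables}\label{subsec:bundle}
We use a several-variable form of the standard Seifert bundle construction (cf.\ \cite[Section 9.3]{Kol13}).

Let $(X,B)$ be a pair with $X$ affine, and let $x\in X$ be a closed point. Let $M_0=0,M_1,\dots,M_p$ be Weil divisors such that $rM_j=\ddiv(g_j)$ for some $r\in\Z_{>0}$ and rational functions $g_j$. Using variables $z_0,\dots,z_p$, we set
\[
R:=\bigoplus_{n\in\Z_{\ge0}^{p+1}}H^0\Bigl(X,-\sum_jn_jM_j\Bigr)z^n,\qquad \pi:Y:=\operatorname{Spec}R\to X.
\]
The ring $R$ is finite over the polynomial ring $\cO(X)[g_0z_0^r,\dots,g_pz_p^r]$. It is normal, being the intersection of $\mathbb{C}(X)[z]$ with one valuation ring for each prime divisor on $X$.

Over the smooth locus of $X$, the variety $Y$ is the total space of a sum of line bundles. The complement of this open set has codimension at least two in $Y$, because $\pi$ is equidimensional. So $\pi^*$ is defined on Weil divisors and preserves coefficients.

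Let $S_j\subset Y$ be the closure of the $j$-th coordinate hyperplane. Write $K_X=\ddiv(\omega)$, and let $K_Y$ be the divisor of $\Omega:=\omega\wedge\bigwedge_jdz_j/z_j$. Then
\begin{equation}\label{eq:bundle}
S_j=\ddiv(z_j)+\pi^*M_j,\qquad K_Y+\sum_jS_j=\pi^*K_X .
\end{equation}
In particular, each $S_j$ is $\Q$-Cartier and $S_0$ is principal. The set $\pi^{-1}(x)\cap\bigcap_jS_j$ is a single closed point $y$.

Let $F$ be a divisor over $Y$. The restriction of $\ord_F$ to $\mathbb{C}(X)$ has the form $q\ord_E$, where $q\in\Z_{\ge0}$ and $E$ is a divisor over $X$. This follows by applying \cite[Lemma 4.1]{BHJ17} one variable at a time. If $q=0$, then $E$ is arbitrary.

\begin{lem}\label{lem:bundle}
\begin{enumerate}
\item In the notation above, $a_F(Y,\pi^*B+\sum S_j)\ge q\,a_E(X,B)$.
\item Let $E$ be a divisor with center $x$, and let $s_0,\dots,s_p>0$ satisfy $s_j-\ord_EM_j\in\Z$. Then there is a divisor $F$ with center $y$ such that $\ord_F$ restricts to $\ord_E$, $\ord_FS_j=s_j$ for all $j$, and equality holds in \textup{(1)}.
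\end{enumerate}
\end{lem}

\begin{proof}
Take a model $W$ containing $E$, with crepant sub-pair $(W,B_W)$. Let $\rho:V:=W\times(\mathbb{P}^1)^{p+1}\to W$ be the projection, and let $T$ be the sum of the divisors $z_j=0$ and $z_j=\infty$. If $K_V$ is defined by $\Omega$, then both $K_V+\rho^*B_W+T$ and $K_Y+\pi^*B+\sum S_j$ are the pull-back of $K_X+B$. So the two sub-pairs give $F$ the same log discrepancy.

The center of $F$ on $V$ dominates $E$ if $q>0$, and it dominates $W$ if $q=0$. Therefore
\[
a_F\Bigl(Y,\pi^*B+\sum_jS_j\Bigr)=a_F(V,\rho^*E+T)+q\,a_E(X,B).
\]
The pair $(V,\rho^*E+T)$ is log smooth at the generic point of this center, which proves (1).

For (2), take the monomial valuation
\[
\ord_F\Bigl(\sum_nh_nz^n\Bigr):=\min_n\Bigl(\ord_Eh_n+\sum_jn_j(s_j-\ord_EM_j)\Bigr).
\]
It is divisorial with value group $\Z$, and it is an lc place of $(V,\rho^*E+T)$. Its value on $g_jz_j^r$ is $rs_j>0$. So it is non-negative on $R$, its center is $y$, and $\ord_FS_j=s_j$.
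\end{proof}

For an lc pair $(X,B)$ and $b\in\{0,1\}$, the case $p=0$ gives the familiar formula
\begin{equation}\label{eq:product}
\mld_{(x,0)}\bigl(X\times\mathbb{A}^1,\pi^*B+bS_0\bigr)=\mld_x(X,B)+1-b .
\end{equation}

\subsection{Rounding}

\begin{thm}\label{thm:round}
For $d,p_0,c\in\Z_{>0}$, there is $L\in\Z_{>0}$ with the following property. Let $(X,B+M)$ be a $d$-dimensional generalized pair, prepared at a closed point $x$. Suppose that $M'=\sum_{j=1}^pm_jM'_j$ with $p\le p_0$, and that $a:=\mld_x(X,B+M)\le c$. Then there exist an lc pair $(Y,\Delta)$ of dimension $d+p+1$ and a closed point $y\in Y$ such that
\begin{itemize}
\item $\mld_y(Y,\Delta)=a+1$, and
\item each coefficient of $\Delta$ is a coefficient of $B$ or one of the numbers $(1+m_j)/L$.
\end{itemize}
\end{thm}

\begin{proof}
Put $b:=(p_0+\mu)(c+2)$, $u:=bc$, and $L:=L(d,u)$. By Lemma \ref{lem:bound},
\begin{equation}\label{eq:b}
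\sum_{j=1}^p\frac{1+m_j}{b}\le\frac1{c+2}.
\end{equation}

\smallskip\noindent
\underline{\textbf{STEP 1:}}\ \ We construct the pair.

Shrink $X$ so that a multiple of each $M_j$ is principal, and take $\pi:Y\to X$ and $y$ as in Subsection \ref{subsec:bundle}. For $1\le j\le p$, let $\Lambda_j\subset|LM_j|$ and $e_{j,E}$ be given by Theorem \ref{thm:approx} for $M'_j$. By \eqref{eq:bundle}, the divisors
\[
LS_j\qquad\text{and}\qquad \pi^*D+\tfrac LbS_0\quad(D\in\Lambda_j)
\]
are linearly equivalent. They span a linear system $\Gamma_j$ on $Y$ with no fixed component. For a divisor $F$ over $Y$, set
\[
\tilde a_F:=a_F(Y,\pi^*B)-\sum_{j=1}^p\frac{1+m_j}L\ord_F\Gamma_j .
\]
We have $(1+m_j)/L\le1$ by \eqref{eq:b}. Let $\Delta:=\pi^*B+\sum_j\frac{1+m_j}LG_j$ with general $G_j\in\Gamma_j$. By Lemma \ref{lem:bertini}(2), it suffices to prove that $\tilde a_F\ge0$ for all $F$, and that the minimum of $\tilde a_F$ over the divisors with center $y$ is $a+1$.

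\smallskip\noindent
\underline{\textbf{STEP 2:}}\ \ We bound $\tilde a_F$ from below.

Let $\ord_F$ restrict to $q\ord_E$, and put $s_j:=\ord_FS_j\ge0$. Define
\[
t:=q\,a_E(X,B+M)+s_0,
\]
and for $1\le j\le p$,
\[
n_j:=s_j-q\,\nu_E(M'_j),\qquad \theta_j:=q\,e_{j,E}+\frac{s_0}b .
\]
The essential point is that each $n_j$ is an integer, by \eqref{eq:nu} and \eqref{eq:bundle}. Theorem \ref{thm:approx}(1) gives $\theta_j\le t/b$. By the definition of $\Gamma_j$,
\[
\tfrac1L\ord_F\Gamma_j=q\,\nu_E(M'_j)+\min\{n_j,\theta_j\}.
\]
Lemma \ref{lem:bundle}(1) gives $a_F(Y,\pi^*B)\ge q\,a_E(X,B)+\sum_{j=0}^ps_j$. Together with \eqref{eq:nu}, this yields
\begin{equation}\label{eq:round}
\tilde a_F\ge t+\sum_{j=1}^ph_j,\qquad h_j:=n_j-(1+m_j)\min\{n_j,\theta_j\}.
\end{equation}

If $n_j\le0$, then $h_j\ge-m_jn_j\ge0$. If $n_j\ge1$, then $h_j\ge1-(1+m_j)t/b$. By \eqref{eq:b}, there are two cases.
\begin{itemize}
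\item If $t\le c+2$, then every $h_j$ is non-negative, so $\tilde a_F\ge t$.
\item If $t>c+2$, then $\sum_jh_j\ge-t/(c+2)$, so $\tilde a_F>c+1$.
\end{itemize}
Thus $\tilde a_F\ge\min\{t,c+1\}\ge0$.

If $F$ has center $y$, then $q\ge1$, $c_X(E)=\{x\}$ and $s_0\ge1$. Hence $t\ge a+1$, and so $\tilde a_F\ge a+1$.

\smallskip\noindent
\underline{\textbf{STEP 3:}}\ \ We show that the value $a+1$ is attained.

Let $E$ compute $\mld_x(X,B+M)$. Since $M'_j$ does not descend at $x$, we have $\nu_E(M'_j)>0$. So Lemma \ref{lem:bundle}(2) applies with $s_0=1$ and $s_j=\nu_E(M'_j)$. For the resulting divisor $F$, equality holds in \eqref{eq:round}, with
\[
t=a+1,\qquad n_j=0,\qquad \theta_j\ge-\frac cu+\frac1b=0 .
\]
Hence all $h_j$ vanish, and $\tilde a_F=a+1$.
\end{proof}

\subsection{Equivalence of the two conjectures}

\begin{thm}\label{thm:main}
Let $d\in\Z_{>0}$, $c\in\R_{>0}$, and let $I\subset[0,+\infty)$ be a DCC set. Then there exist $n\in\Z_{>0}$ and a DCC set $J\subset[0,1]$, finite if $I$ is finite, such that $a+d\in A(n,J)$ for every $a\in\Agen(d,I)\cap[0,c]$. Consequently, Conjectures \ref{conj:usual} and \ref{conj:gen} are equivalent.
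\end{thm}

\begin{proof}
We may assume that $1\in I$ and $c\in\Z$. Put $p_0:=\lceil\mu/\min(I\setminus\{0\})\rceil$, and let $L$ be given by Theorem \ref{thm:round} for $d$, $p_0$ and $c+d$. Set
\[
n:=2d+p_0,\qquad J:=\bigl(I\cup\{(1+m)/L\mid m\in I\}\bigr)\cap[0,1].
\]

Let $a\in\Agen(d,I)\cap[0,c]$. By Lemma \ref{lem:prepare}, there is an integer $0\le k\le d-1$ such that $a+k=\mld_x(X,B+M)$ for a generalized pair with $B,M\in I$, prepared at a closed point $x$. It has $p\le p_0$ by Lemma \ref{lem:bound}. So Theorem \ref{thm:round} gives
\[
a+k+1\in A(d+p+1,J).
\]
Now apply \eqref{eq:product} $d-1-k$ times with $b=0$ and $p_0-p+k$ times with $b=1$. We obtain $a+d\in A(n,J)$.

Assume Conjecture \ref{conj:usual}. For any non-negative $a\in\Agen(d,I)$, Lemma \ref{lem:prepare} gives $a\le\mld_x(X)$ for some $d$-dimensional klt variety $X$. The set $A(d,\{0\})$ satisfies the ACC, so it is bounded above. Hence $\Agen(d,I)\subset\{-\infty\}\cup[0,c]$ for some $c$, and the first assertion implies Conjecture \ref{conj:gen}. The converse is the special case $M'=0$.
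\end{proof}

\begin{cor}\label{cor:plus2}
Assume Conjecture \ref{conj:usual} in dimension $d+2$. Fix $r\in\Z_{>0}$ and a DCC set $I$. Then the numbers $\mld_x(X,B+M)$ with $\dim X=d$, $B\in I$, $rM'$ Cartier, and $x$ a closed point satisfy the ACC.
\end{cor}

\begin{proof}
By \eqref{eq:product}, Conjecture \ref{conj:usual} also holds in all dimensions below $d+2$. In particular, the numbers in question are bounded above, as in the preceding proof. We have $M'=\frac1r(rM')$, and Lemma \ref{lem:prepare} creates no new summands, so $p\le1$. Thus each non-negative value $a$ satisfies $a+k+1\in A(d+1,J)\cup A(d+2,J)$ for some $0\le k\le d-1$, where $J$ is a fixed DCC set.
\end{proof}

\begin{cor}\label{cor:termination}
Assume Conjecture \ref{conj:usual} and the LSC conjecture for usual pairs. Let $(X,B+M)$ be a projective $\Q$-factorial generalized lc pair such that $M'$ is a non-negative linear combination of nef Cartier divisors. Then it has no infinite sequence of flips.
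\end{cor}

\begin{proof}
The generalized ACC conjecture holds by Theorem \ref{thm:main}, and the generalized LSC conjecture holds by \cite[Theorem 1.8]{CGN24}. Together they imply the termination by \cite[Theorem 1.9]{CGN24}.
\end{proof}

\section{Varieties with bounded index and threefolds}\label{sec:index}

\subsection{Varieties with bounded index}
When the indices are bounded, we can stay on the given germs. We need the following special cases of known results.

\begin{thm}\label{thm:known}
Fix $d,r\in\Z_{>0}$ and a finite set $I\subset[0,+\infty)$. Consider generalized pairs $(X,B+M)$ with $B,M\in I$, where $X$ is $\Q$-factorial klt of dimension $d$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.5]{BZ16})} There is $\tau<1$ such that $(X,B+M)$ is generalized lc whenever $(X,\tau B+\tau M)$ is.
\item \textup{(\cite[Theorem 1.6]{CGN24})} Suppose that $(X,B+M)$ is generalized lc, and that $K_X$, the components of $B$, and the $M_j$ become Cartier after multiplication by $r$. Then the numbers $\mld_x(X,B+M)$ at closed points take only finitely many values in any bounded interval.
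\end{enumerate}
\end{thm}

The last step of the next proof is a standard interpolation of coefficients; compare \cite{MN18,Kaw21}.

\begin{thm}\label{thm:index}
Fix $d,r\in\Z_{>0}$ and $c\ge0$. Let $\mathcal{X}$ be a set of $d$-dimensional $\Q$-factorial klt germs $x\in X$ at closed points, such that $rD$ is Cartier at $x$ for every Weil divisor $D$. Suppose that
\[
\{\mld_x(X,\Delta)\mid (x\in X)\in\mathcal{X},\ \Delta\in J\}\cap(c,+\infty)
\]
satisfies the ACC for every DCC set $J\subset[0,1]$. Then
\[
\{\mld_x(X,B+M)\mid (x\in X)\in\mathcal{X},\ B,M\in I\}\cap(c,+\infty)
\]
satisfies the ACC for every DCC set $I\subset[0,+\infty)$.
\end{thm}

\begin{proof}
Suppose that $a_i=\mld_{x_i}(X_i,B_i+M_i)>c$ is a strictly increasing sequence in the second set. Since $a_i\le\mld_{x_i}(X_i)$, the hypothesis shows that its limit $a$ is finite. We may assume that each pair is prepared at $x_i$ and that all components of $B_i$ pass through $x_i$.

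By Theorem \ref{thm:sum} and Lemma \ref{lem:bound}, the coefficients of $B_i$ and $M_i$ are bounded in size and in number. After passing to a subsequence, their numbers are constant and each coefficient is non-decreasing in $i$. Let $\overline B_i+\overline M_i$ be obtained by replacing each coefficient with its limit. Choose $\tau_i\in(0,1]$ with $\tau_i\to1$ such that each coefficient of $B_i+M_i$ is at least $\tau_i$ times its limit. Writing $\bar a_E:=a_E(X_i,\overline B_i+\overline M_i)$, we have
\begin{equation}\label{eq:limit}
\bar a_E\le a_E(X_i,B_i+M_i)\le(1-\tau_i)a_E(X_i)+\tau_i\bar a_E .
\end{equation}
By Theorem \ref{thm:known}(1), we may assume that $(X_i,\overline B_i+\overline M_i)$ is generalized lc. Its minimal log discrepancy at $x_i$ is at most $a_i<a$. So by Theorem \ref{thm:known}(2), applied after shrinking $X_i$, it is at most some $\bar a<a$ independent of $i$.

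Choose $u$ so large that $\rho:=2\mu/u$ satisfies
\[
\max\{c,(1+\rho)\bar a\}<(1-\rho)a .
\]
Fix a strictly increasing sequence $(b_i)$ whose terms and limit lie strictly between these two numbers. Apply \eqref{eq:general} to $(X_i,\overline B_i+\overline M_i)$ and to each summand of its nef part. Replacing these summands by the resulting divisors, we get a usual boundary $\Delta_i$ with
\[
|a_E(X_i,\Delta_i)-\bar a_E|\le\rho\,\bar a_E\qquad\text{for all }E.
\]
In particular $(X_i,\Delta_i)$ is lc. The coefficients of $L(d,u)\Delta_i$ are non-negative integral combinations of the finitely many limit coefficients. So the coefficients of $\Delta_i$ lie in a finite set independent of $i$.

By \eqref{eq:limit}, for large $i$ we have
\[
\mld_{x_i}(X_i,\Delta_i)\le(1+\rho)\bar a<b_i<(1-\rho)a_i\le\mld_{x_i}(X_i,\tau_i\Delta_i).
\]
The function $t\mapsto\mld_{x_i}(X_i,t\Delta_i)$ is continuous on $[0,1]$, so it takes the value $b_i$ at some $t_i\in(\tau_i,1)$. Since $t_i$ tends to $1$ from below, the coefficients of the divisors $t_i\Delta_i$ form a DCC set. This contradicts the hypothesis.
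\end{proof}

\subsection{Application to threefolds}
We use two special cases of the theorem of Han, Liu and Luo.

\begin{thm}[\cite{HLL22}]\label{thm:HLL}
Let $J\subset[0,1]$ be a DCC set, and consider three-dimensional pairs $(X,\Delta)$ with $\Delta\in J$.
\begin{enumerate}
\item The values $\mld_x(X,\Delta)\ge1$, with $X$ terminal and $x$ a closed point, satisfy the ACC.
\item There is $\epsilon>0$ such that $(X,\Delta)$ is canonical whenever $a_E(X,\Delta)>1-\epsilon$ for all exceptional divisors $E$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:three}
Let $I\subset[0,+\infty)$ be a DCC set, and consider three-dimensional generalized pairs $(X,B+M)$ with $B,M\in I$.
\begin{enumerate}
\item The numbers $\mld_x(X,B+M)$, with $(X,B+M)$ generalized canonical and $x$ a closed point, satisfy the ACC.
\item There is $\epsilon>0$, depending only on $I$, such that $(X,B+M)$ is generalized canonical whenever $a_E(X,B+M)>1-\epsilon$ for all exceptional divisors $E$.
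\end{enumerate}
\end{thm}

\begin{proof}
We begin with a reduction common to both parts. Suppose that all exceptional divisors have positive log discrepancy. Then the pair is generalized lc and its dlt model is small, so we may assume that $X$ is $\Q$-factorial and klt. There are finitely many exceptional divisors with $a_E(X)=a_E(X,B+M)=1$. By \cite[Corollary 1.4.3]{BCHM}, they can be extracted on a $\Q$-factorial variety, where they have coefficient zero in the crepant boundary. So we may also assume:
\begin{itemize}
\item[($*$)] No exceptional divisor satisfies $a_E(X)\le1\le a_E(X,B+M)$.
\end{itemize}

We prove (1). Suppose that there is a strictly increasing sequence of such values. We may assume that its first term $a_1$ exceeds one. Make the reduction above, and apply \eqref{eq:ambro} to the centers of computing divisors. After passing to a subsequence on which these centers have constant dimension, we again have a strictly increasing sequence of minimal log discrepancies at closed points, all at least $a_1$. By ($*$), the varieties are now terminal.

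A terminal threefold point of index $r>1$ has a divisor over it with log discrepancy $1+1/r$ \cite{Kaw92}, so the indices are bounded. At a terminal threefold point of index $r$, every $\Q$-Cartier Weil divisor becomes Cartier after multiplication by $r$ \cite[Corollary 5.2]{Kaw88}. Now Theorem \ref{thm:index} with $c=1$ and Theorem \ref{thm:HLL}(1) give a contradiction.

We prove (2). Let $J$ be the set \eqref{eq:J} for $d=3$. Choose $0<\epsilon<1$ such that Theorem \ref{thm:HLL}(2) holds for $\frac12J$, and such that $A(2,J)\cap(1-\epsilon,1)=\emptyset$. The latter is possible by the ACC for surfaces.

Suppose that $a_E(X,B+M)>1-\epsilon$ for all exceptional $E$, but that the pair is not generalized canonical. The reduction above preserves both properties, so we may assume ($*$).

At a point of codimension two, a generalized minimal log discrepancy in $[0,1)$ belongs to $A(2,J)$. This follows from Theorem \ref{thm:small} by cutting with a general hyperplane. Hence $\mld_\eta(X,B+M)\ge1$ at every point $\eta$ of codimension two. By ($*$), $X$ is then smooth in codimension two. Moreover, there is a closed point $x$ with
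\[
a:=\mld_x(X,B+M)\in(1-\epsilon,1).
\]
Shrink $X$ so that it is affine and smooth outside $x$. After a further shrinking, Theorem \ref{thm:small} gives an lc pair $(X,\Delta)$ with $\Delta=\sum c_k\Delta_k\in J$ and $\mld_x(X,\Delta)=a$. Let $E$ compute this value.

It remains to make the pair canonical away from $x$. Take an integer $s\ge\max_k\ord_E\Delta_k$. Let $\Lambda_k\subset|\Delta_k|$ be spanned by $\Delta_k$ and by the divisors of generators of $\mathfrak{m}_x^sH^0(X,\Delta_k)$. Then $\Lambda_k$ is free outside $x$, and $\ord_F\Lambda_k\le\ord_F\Delta_k$ for all $F$, with equality for $F=E$. For general $D_k,D'_k\in\Lambda_k$, put
\[
\Delta':=\sum_k\frac{c_k}2(D_k+D'_k).
\]
By Lemma \ref{lem:bertini}(2), we have $\Delta'\in\frac12J$ and $\mld_x(X,\Delta')=a$. Outside $x$, the pair $(X,\Delta')$ is log smooth with coefficients at most $\frac12$, so it is canonical there. Thus all its exceptional log discrepancies exceed $1-\epsilon$, while it is not canonical. This contradicts the choice of $\epsilon$.
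\end{proof}

\end{document}
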